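\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\oph}{\operatorname{Op}_h}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\def\<{\langle}
\def\>{\rangle}

\title[A short proof of local energy decay]{A short proof of local energy decay on asymptotically Euclidean manifolds}
\author{Claude}
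\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bony and H\"afner on the local energy decay of $e^{itf(P)}$, where $P$ is a long range metric perturbation of the Laplacian on $\R^d$, $d\geq 2$. At low frequency, we combine a deformation of the propagator with three energy estimates. This requires no Hardy type estimate, no limiting absorption principle and no pseudodifferential calculus. The same deformation treats the high frequencies of non-trapping metrics. For the wave equation in dimension $d\geq 3$, the proof also removes the loss $\<t\>^\varepsilon$ without changing the weights.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the local energy decay estimates of Bony and H\"afner \cite{BH12}. They state that, for a long range metric perturbation of the Laplacian on $\R^d$, $d\geq2$, waves decay locally like $\<t\>^{1-d+\varepsilon}$ and solutions of the Schr\"odinger equation like $|t|^{-d/2}\<t\>^{\varepsilon}$. These rates are dictated by the low frequencies, where most of the work in the known proofs lies.

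For perturbations which decay quickly, such estimates follow from the theory of resonances, as in Lax and Phillips \cite{LP} and Vainberg \cite{Va}, or from expansions of the resolvent at zero, as in Jensen and Kato \cite{JK}. In the long range case, the usual tool is Mourre theory, in the form given by Jensen, Mourre and Perry \cite{JMP} or by Hunziker, Sigal and Soffer \cite{HSS}. Bouclet \cite{Bo} obtained polynomial rates in this way. Bony and H\"afner reached the rates above by applying \cite{HSS} to each dyadic block of frequencies. They control the commutators and the weights through a family of Hardy type resolvent estimates which extend those of \cite{BH10}.

Bouclet and Burq \cite{BB} later removed the factor $\<t\>^\varepsilon$, with stronger weights. They use a conjugate operator truncated at the wavelength, a rescaled pseudodifferential parametrix, Nash's inequality and \cite{JMP} to estimate the powers of the resolvent and the spectral measure, and they deduce the time decay by oscillatory integrals. Royer \cite{Ro} extended the commutator method so as to compare the resolvent with the free one. These two papers contain further results (resolvent bounds, obstacles, asymptotic profiles) which we do not consider. In dimension $3$, Oh, Pasqualotto and Tang \cite{OPT} have a physical space approach to the Schr\"odinger equation, which takes integrated local energy decay as a hypothesis.

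Our setting is that of \cite{BH12}. Let
\begin{equation*}
P=-b\dive (G\nabla b)
\end{equation*}
act on $L^2(\R^d)$ with domain $H^2(\R^d)$. Here $b$ is a smooth real function and $G$ is a smooth field of real symmetric matrices. We suppose that, for some $c,\rho>0$,
\begin{gather}
G(x)\geq cI_d\quad\text{and}\quad b(x)\geq c, \tag{H1}\label{H1}\\
\forall\alpha\in\N^d\qquad |\partial^\alpha(G(x)-I_d)|+|\partial^\alpha(b(x)-1)|\lesssim\<x\>^{-\rho-|\alpha|}. \tag{H2}\label{H2}
\end{gather}
Up to unitary equivalence, this class contains the Laplace--Beltrami operators of long range metrics. We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and for the operator norm, and $(\cdot,\cdot)$ for the scalar product. The low frequency estimates read as follows.

\begin{theorem}\label{T1}
Let $d\geq2$ and suppose that \eqref{H1}--\eqref{H2} hold. Let $\chi\in C_0^\infty(\R)$ and $\varepsilon>0$.

$i)$ The wave propagator satisfies
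\begin{gather}
\Big\|\<x\>^{1-d}\frac{\sin t\sqrt P}{\sqrt P}\chi(P)\<x\>^{1-d}\Big\|\lesssim\<t\>^{1-d+\varepsilon},\label{w1}\\
\Big\|\<x\>^{-d}(\partial_t,\sqrt P)\frac{\sin t\sqrt P}{\sqrt P}\chi(P)\<x\>^{-d}\Big\|\lesssim\<t\>^{-d}.\label{w2}
\end{gather}
If $d\geq3$, then \eqref{w1} also holds with $\varepsilon=0$.

$ii)$ If $f(P)$ is $\sqrt{1+P}$, $P$ or $P+P^2$, then
\begin{equation}\label{s1}
\big\|\<x\>^{-d/2}e^{itf(P)}\chi(P)\<x\>^{-d/2}\big\|\lesssim\<t\>^{-d/2+\varepsilon}.
\end{equation}

$iii)$ Finally,
\begin{equation*}
\big\|\<x\>^{-d/2}e^{itP^2}\chi(P)\<x\>^{-d/2}\big\|\lesssim\<t\>^{-d/4+\varepsilon}.
\end{equation*}
\end{theorem}

Behind these examples is a general statement. Its first part is the main theorem of \cite{BH12}.

\begin{theorem}\label{T2}
Let $d\geq2$ and suppose that \eqref{H1}--\eqref{H2} hold. Consider a real function
\begin{equation*}
f(s)=a_0+a_1s^\alpha+s^{\alpha+\nu}g(s),\qquad s\geq0,
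\end{equation*}
where $a_1\neq0$, $\alpha,\nu>0$ and $g\in C^\infty(\R)$. Let $\chi\in C_0^\infty(\R)$, and suppose that $f'$ does not vanish on $\supp\chi\,\cap\,]0,+\infty[$.

$i)$ For $\mu=\max(\frac d2,\frac d{2\alpha})$ and every $\varepsilon>0$,
\begin{equation}\label{main}
\big\|\<x\>^{-\mu}e^{itf(P)}\chi(P)\<x\>^{-\mu}\big\|\lesssim\<t\>^{-\frac d{2\alpha}+\varepsilon}.
\end{equation}

$ii)$ If $\mu>\frac d2$ and $\mu\geq\frac d{2\alpha}$, then \eqref{main} holds with $\varepsilon=0$.
\end{theorem}

To remove the cut-off $\chi$, we need a condition on the Hamiltonian flow of the principal symbol $p(x,\xi)=b^2(x)\,G(x)\xi\cdot\xi$. It is the non-trapping assumption
\begin{equation}\tag{H3}\label{H3}
|x(s)|\to\infty\text{ as }s\to\pm\infty,\text{ along every trajectory on which }p>0.
\end{equation}

\begin{theorem}\label{T3}
Let $d\geq2$, $\varepsilon>0$, and suppose that \eqref{H1}--\eqref{H3} hold.

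$i)$ The wave propagator satisfies
\begin{gather}
\Big\|\<x\>^{1-d}\frac{\sin t\sqrt P}{\sqrt P}u\Big\|_{H^1}\lesssim\<t\>^{1-d+\varepsilon}\big\|\<x\>^{d-1}u\big\|,\label{w3}\\
\Big\|\<x\>^{-d}(\partial_t,\sqrt P)\frac{\sin t\sqrt P}{\sqrt P}u\Big\|\lesssim\<t\>^{-d}\big\|\<x\>^du\big\|.\label{w4}
\end{gather}
If $d\geq3$, then \eqref{w3} also holds with $\varepsilon=0$.

$ii)$ The Klein--Gordon and Schr\"odinger groups satisfy
\begin{gather*}
\big\|\<x\>^{-d/2}e^{it\sqrt{1+P}}u\big\|\lesssim\<t\>^{-d/2+\varepsilon}\big\|\<x\>^{d/2}u\big\|,\\
\big\|\<x\>^{-d/2}e^{itP}u\big\|\lesssim|t|^{-d/2}\<t\>^\varepsilon\big\|\<x\>^{d/2}u\big\|_{H^{-d/2}}.
\end{gather*}

$iii)$ The fourth order Schr\"odinger groups satisfy
\begin{gather*}
\big\|\<x\>^{-d/2}e^{it(P+P^2)}u\big\|\lesssim|t|^{-d/2}\<t\>^\varepsilon\big\|\<x\>^{d/2}u\big\|_{H^{-3d/2}},\\
\big\|\<x\>^{-d/2}e^{itP^2}u\big\|\lesssim|t|^{-d/2}\<t\>^{d/4+\varepsilon}\big\|\<x\>^{d/2}u\big\|_{H^{-3d/2}}.
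\end{gather*}
\end{theorem}

\begin{remark}
$i)$ In \cite{BH12}, all the estimates above carry a factor $\<t\>^\varepsilon$. The estimates without loss in \cite{BB} use weights $\<x\>^{-\mu}$ with $\mu>d+1$ for the wave equation, and $\mu>[d/2]+2$ for the Schr\"odinger and Klein--Gordon equations.

$ii)$ With the weight $\<x\>^{-d/2}$, some loss is unavoidable in \eqref{s1}. For $P=-\Delta$, the phase of the kernel of $e^{itP}$ varies by at most $1/4$ on $|x|,|y|\leq\sqrt t/2$. Testing on $\<x\>^{-d/2}\one_{|x|\leq\sqrt t/2}$ gives $\|\<x\>^{-d/2}e^{itP}\<x\>^{-d/2}\|\gtrsim t^{-d/2}\log t$ for large $t$. By the next theorem, the logarithm comes from the low frequencies.
\end{remark}

The high frequency part of Theorem \ref{T3} is covered by the following result, also from \cite{BH12}.

\begin{theorem}\label{T4}
Let $d\geq1$ and suppose that \eqref{H1}--\eqref{H3} hold. Let $f$ be real, with $f(s)=s^\alpha+s^{\alpha-\nu}g(s)$ for $s\geq1$, where $\alpha,\nu>0$ and $g(1/s)\in C^\infty([0,1[)$. Let $\mu\geq0$.

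$i)$ If $\varphi\in C_0^\infty(]0,+\infty[)$, then, uniformly for $t\in\R$ and small $h>0$,
\begin{equation*}
\big\|\<x\>^{-\mu}e^{itf(P)}\varphi(h^2P)\<x\>^{-\mu}\big\|\lesssim\<th^{1-2\alpha}\>^{-\mu}.
\end{equation*}

$ii)$ Put $m(t)=\<t\>^{-\mu}$ if $\alpha\leq1/2$, and $m(t)=|t|^{-\mu}$ if $\alpha>1/2$. If $\chi\in C_0^\infty(\R)$ equals $1$ on a large enough neighborhood of $0$, then
\begin{equation*}
\big\|\<x\>^{-\mu}e^{itf(P)}(1-\chi)(P)u\big\|\lesssim m(t)\big\|\<x\>^\mu u\big\|_{H^{\mu-2\alpha\mu}}.
\end{equation*}
\end{theorem}

Three things make the proof short. First, the passage from a Mourre estimate to time decay, which is quoted from \cite{HSS} in \cite{BH12} and goes through \cite{JMP} and the spectral measure in \cite{BB}, reduces to one use of Duhamel's formula (Section \ref{S21}). The uniformity needed at both ends of the spectrum is then visible. Second, we apply this to the bounded operator $(\lambda^2P+1)^{-1}$ and the untruncated generator of dilations, and we estimate commutators from $H^1$ to $H^{-1}$. The upper bounds then follow from the Lax--Milgram lemma and the Mourre estimate from Rellich's theorem (Section \ref{S22}). Dimension $2$ and the intermediate frequencies need no separate treatment. Third, the gain which produces the exponent $d/2\alpha$ is kept apart from the commutators. It comes from one $L^1\to L^2$ bound for the heat flow, used in Section \ref{S23} and proved in Section \ref{S4}.

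The dyadic decomposition is that of \cite{BH12}. We take the rescaling and the use of Nash's inequality from \cite{BB}, and the factorization \eqref{fact} is used in \cite{Ro}. The high frequencies are treated in Section \ref{S3}, along the lines of \cite{BH12} except for the abstract step. Besides textbook material, the proof of Theorems \ref{T1} and \ref{T2} quotes two results: Nash's inequality, and the absence of positive eigenvalues, on which \cite{BH12} and \cite{BB} rely as well.

\section{Low frequency estimates}\label{S2}

\subsection{Abstract setting}\label{S21}

All the objects in this section, including the self-adjoint operator $A$, may depend on parameters. Hypotheses and conclusions are uniform in these parameters.

\begin{definition}
$i)$ A bounded operator $B$ belongs to $C^\infty(A)$ if there are bounded operators $\ad_A^jB$, $j\in\N$, which preserve $D(A)$ and satisfy $\ad^0_AB=B$ and $\ad_A^{j+1}B=[A,\ad_A^jB]$ on $D(A)$. A family is \emph{bounded in $C^\infty(A)$} if $\|\ad_A^jB\|\lesssim1$ for each $j$.

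$ii)$ Let $J$ be a compact interval. A family of pairs $(F,\varphi)$ is \emph{admissible on $J$} if $F$ and $\varphi$ are bounded in $C^\infty$ on a fixed neighborhood of $J$, $F$ is real, $\supp\varphi\subset J$, and $|F'|\geq c$ on $\supp\varphi$ for a fixed $c>0$.
\end{definition}

We recall some elementary properties of $C^\infty(A)$, see \cite{ABG}. Since $A$ is closed, it suffices to compute the commutators on an invariant core, and $C^\infty(A)$ is a complete algebra for the seminorms $\|\ad_A^jB\|$. It is therefore stable under exponentiation, and Duhamel's formula
\begin{equation}\label{duh}
\partial(e^{tB})=\int_0^te^{(t-s)B}(\partial B)e^{sB}\,ds
\end{equation}
holds when $\partial$ is $\ad_A$ or the derivative in a parameter. If $H=H^*$ is bounded in $C^\infty(A)$, iterating \eqref{duh} gives $\|\ad_A^je^{isH}\|\lesssim\<s\>^j$. By Fourier inversion, $F(H)$ is then bounded in $C^\infty(A)$ whenever $F$ is bounded in $C^\infty(\R)$.

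The next result is a version of the local decay estimates of \cite{JMP,HSS}. To prove it, we conjugate the propagator by $e^{\theta A}$, in the manner of Combes and Thomas \cite{CT}. Sigal and Wu \cite{SW} obtain maximal velocity bounds in this way under an analyticity assumption. Having no analyticity, we replace the conjugated generator by its Taylor polynomial, as is done for the resolvent in \cite{JMP}.

\begin{theorem}\label{abs}
Let $H=H^*$ be bounded in $C^\infty(A)$ and let $(F,\varphi)$ be admissible on $J$. Suppose that there are $\delta,M>0$ such that
\begin{equation}\label{ME}
\forall E\in J\qquad i[A,H]+M(H-E)^2\geq\delta.
\end{equation}
Then, for every integer $N\geq1$, uniformly for $t\in\R$ and $r\geq1$,
\begin{equation}\label{absest}
\big\|\<A/r\>^{-N}e^{itF(H)}\varphi(H)\<A/r\>^{-N}\big\|\lesssim\<t/r\>^{-N}.
\end{equation}
\end{theorem}

\begin{proof}
$\bullet$ We first localize in energy. After a cut-off, $F$ is bounded in $C^\infty(\R)$. Let $E\in\supp\varphi$ and $Y=H-E$. Taylor's formula gives
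\begin{equation*}
F(H)=F(E)+F'(E)Y+YF_E(H)Y,
\end{equation*}
with $F_E$ bounded in $C^\infty(\R)$. In the Leibniz expansion of $[A,YF_E(H)Y]$, each of the three terms begins or ends with $Y$. Hence, if $\pm$ is the sign of $F'(E)$, \eqref{ME} implies
\begin{equation*}
\pm\big(i[A,F(H)]u,u\big)\geq c\delta\|u\|^2-C\|Yu\|^2-C\|Yu\|\|u\|\geq5\sigma\|u\|^2-M'\|Yu\|^2,
\end{equation*}
with $\sigma=c\delta/10$ and a uniform constant $M'$. Fix a smooth function $\Gamma\geq0$ which vanishes on some interval $[-\eta,\eta]$ and satisfies $M's^2\leq\sigma+\Gamma(s)$. Then
\begin{equation}\label{ME2}
\pm i[A,F(H)]+\Gamma(Y)\geq4\sigma.
\end{equation}
By a fixed finite partition of unity, we may assume that $\supp\varphi\subset[E-\eta,E+\eta]$ for some $E\in\supp\varphi$. Taking adjoints shows that the norm in \eqref{absest} does not change if $(t,F,\varphi)$ is replaced by $(-t,F,\overline\varphi)$ or by $(t,-F,\overline\varphi)$. Moreover, \eqref{absest} is trivial for $|t|\leq r$. So we may assume that $F'(E)>0$ and $t\geq r\geq1$. Set
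\begin{equation*}
L=iF(H)-\Gamma(Y),\qquad\Phi=\varphi(H).
\end{equation*}
Since $\Gamma(Y)\Phi=0$, the operator to be estimated is $e^{itF(H)}\varphi(H)=e^{tL}\Phi$.

$\bullet$ We now deform it. Consider the derivation $\CD=\partial_\theta+\ad_A$. For $B\in C^\infty(A)$, put
\begin{equation}\label{tay}
B_\theta=\sum_{j=0}^N\frac{(-\theta)^j}{j!}\ad_A^jB,\qquad\text{so that}\qquad\CD B_\theta=\frac{(-\theta)^N}{N!}\ad_A^{N+1}B.
\end{equation}
The operator $[A,\Gamma(Y)]$ is skew-adjoint, and $\Gamma(Y)\geq\theta\,\Gamma(Y)$ for $\theta\leq1$. Thus \eqref{ME2} gives a uniform $\theta_0\in\,]0,1]$ such that, for $0\leq\theta\leq\theta_0$,
\begin{equation*}
\re L_\theta=-\Gamma(Y)-\theta\,i[A,F(H)]+\CO(\theta^2)\leq-3\sigma\theta.
\end{equation*}
Consequently $\|e^{sL_\theta}\|\leq e^{-3\sigma\theta s}$ for $s\geq0$. By \eqref{duh} and \eqref{tay}, $W_\theta=e^{tL_\theta}\Phi_\theta$ satisfies
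\begin{equation*}
\|W_\theta\|\lesssim e^{-3\sigma\theta t},\qquad\|\CD W_\theta\|\lesssim t\,\theta^Ne^{-3\sigma\theta t}.
\end{equation*}
Let $\Pi=\one_{[-\sigma t,\sigma t]}(A)$. Then $\|\Pi e^{\pm\theta A}\|\leq e^{\sigma\theta t}$ and
\begin{equation*}
\partial_\theta\big(\Pi e^{\theta A}W_\theta e^{-\theta A}\Pi\big)=\Pi e^{\theta A}(\CD W_\theta)e^{-\theta A}\Pi.
\end{equation*}
Integrating from $0$ to $\theta_0$, we obtain
\begin{equation*}
\|\Pi e^{tL}\Phi\,\Pi\|\lesssim e^{-\sigma\theta_0t}+t\int_0^{\theta_0}\theta^Ne^{-\sigma\theta t}\,d\theta\lesssim t^{-N}.
\end{equation*}
Since $\|(1-\Pi)\<A/r\>^{-N}\|\lesssim(t/r)^{-N}$ and $\|e^{tL}\Phi\|\lesssim1$, this proves \eqref{absest}.
\end{proof}

We will use several times the following consequence of the three lines theorem. For a bounded operator $B$ on $L^2(\R^d)$, $\mu\geq0$ and $0\leq\vartheta\leq1$,
\begin{equation}\label{int}
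\big\|\<x\>^{-\vartheta\mu}B\<x\>^{-\vartheta\mu}\big\|\leq\|B\|^{1-\vartheta}\big\|\<x\>^{-\mu}B\<x\>^{-\mu}\big\|^\vartheta.
\end{equation}

\begin{corollary}\label{cor}
Let $Q\geq0$ and $A$ be self-adjoint on $L^2(\R^d)$, let $r\geq1$, and put $R=(Q+1)^{-1}$. Let $K\subset\,]0,+\infty[$ be a fixed compact interval. Suppose that
\begin{itemize}
\item[(a)] $R$ is bounded in $C^\infty(A)$;
\item[(b)] $\|\<A/r\>^nR^n\<x\>^{-n}\|\lesssim1$ for each $n\in\N$;
\item[(c)] \eqref{ME} holds for $H=R$ and $J=\{(1+s)^{-1};\ s\in K\}$.
\end{itemize}
Then, for $(F,\varphi)$ admissible on $K$ and $\mu\geq0$,
\begin{equation*}
\big\|\<x\>^{-\mu}e^{itF(Q)}\varphi(Q)\<x\>^{-\mu}\big\|\lesssim\<t/r\>^{-\mu}.
\end{equation*}
\end{corollary}

\begin{proof}
Take an integer $N>\mu$. The functions $\widetilde F(E)=F(E^{-1}-1)$ and $\widetilde\varphi(E)=E^{-2N}\varphi(E^{-1}-1)$ form an admissible family on $J$, and
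\begin{equation*}
e^{itF(Q)}\varphi(Q)=R^Ne^{it\widetilde F(R)}\widetilde\varphi(R)R^N.
\end{equation*}
Theorem \ref{abs} and (b) give the estimate with $N$ in place of $\mu$. We conclude by \eqref{int}.
\end{proof}

\subsection{The Mourre estimate}\label{S22}

Until the end of Section \ref{S2}, we assume \eqref{H1}--\eqref{H2} and $d\geq2$. Fix any $\lambda_0>0$. For $\lambda\geq\lambda_0$, let $U_\lambda u(x)=\lambda^{d/2}u(\lambda x)$ and
\begin{equation*}
P_\lambda=U_\lambda(\lambda^2P)U_\lambda^{-1},\qquad R=(P_\lambda+1)^{-1},\qquad A=-i\Big(x\cdot\nabla+\frac d2\Big).
\end{equation*}
The Schwartz space $\CS$ is a core for $A$. With $G_\lambda(x)=G(\lambda x)$ and $w(x)=1/b(\lambda x)$, we have $P_\lambda=-w^{-1}\dive G_\lambda\nabla w^{-1}$. Hence
\begin{equation}\label{fact}
R=wT^{-1}w,\qquad T=-\dive G_\lambda\nabla+w^2.
\end{equation}
A dot will denote the action of $x\cdot\nabla$ on a coefficient. A direct computation gives
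\begin{equation}\label{comm}
i[A,w]=\dot w,\qquad i[A,T]=-\dive(\dot G_\lambda-2G_\lambda)\nabla+2w\dot w.
\end{equation}
Since $x\cdot\nabla$ commutes with dilations, \eqref{H1}--\eqref{H2} show that $G_\lambda$ and $w$ are uniformly bounded above and below, and that
\begin{equation}\label{coef}
|(x\cdot\nabla)^jG_\lambda|+|(x\cdot\nabla)^jw|\lesssim\<\lambda x\>^{-\rho}\leq\<\lambda_0x\>^{-\rho},\qquad j\geq1.
\end{equation}

\begin{proposition}\label{low}
For every compact interval $K\subset\,]0,+\infty[$, the hypotheses {\rm(a)}, {\rm(b)}, {\rm(c)} of Corollary \ref{cor} hold for $Q=P_\lambda$ and $r=1$, uniformly for $\lambda\geq\lambda_0$.
\end{proposition}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
For $m\in\N$, write $H^s_m=\<x\>^{-m}H^s(\R^d)$ and $L^2_m=H^0_m$. By the Lax--Milgram lemma, $T:H^1\to H^{-1}$ has a uniformly bounded inverse. Conjugation by $\<\kappa x\>^m$ replaces $\nabla$ by $\nabla+\CO(\kappa)$, so it changes $T$ by $\CO(\kappa)$ in $\mathcal L(H^1,H^{-1})$. Fixing $\kappa>0$ small, we see that $T^{-1}:H^{-1}_m\to H^1_m$ is uniformly bounded. By elliptic regularity at fixed $\lambda$, $T^{-1}$ then preserves $\CS$, and the commutators below are computed on $\CS$.

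By \eqref{comm} and \eqref{coef}, each $\ad_A^jT$ has the form $\dive c_1\nabla+c_0$ with uniformly bounded coefficients. It is therefore uniformly bounded from $H^1_m$ to $H^{-1}_m$. Since $[A,T^{-1}]=-T^{-1}[A,T]T^{-1}$, the operator $\ad_A^jT^{-1}$ is a linear combination of products
\begin{equation*}
T^{-1}(\ad_A^{j_1}T)T^{-1}\cdots(\ad_A^{j_k}T)T^{-1},
\end{equation*}
and is uniformly bounded from $H^{-1}_m$ to $H^1_m$. Next, $\ad_A^jR$ is a linear combination of terms $w_1(\ad_A^kT^{-1})w_2$, where $w_1$ and $w_2$ are of the form $(x\cdot\nabla)^\ell w$. As $Aw_1=w_1A-i\dot w_1$ is uniformly bounded from $H^1_{m+1}$ to $L^2_m$, we obtain uniform bounds for
\begin{equation}\label{maps}
\ad_A^jR:L^2_m\to L^2_m\qquad\text{and}\qquad A\,\ad_A^jR:L^2_{m+1}\to L^2_m,\qquad j,m\in\N.
\end{equation}
The first one gives (a). Now \eqref{maps} and the identity
\begin{equation*}
A^{n+1}R^{n+1}=\sum_{j=0}^n\binom nj\big(A\,\ad_A^{n-j}R\big)\big(A^jR^j\big)R^{n-j}
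\end{equation*}
show, by induction on $n$, that $A^nR^n:L^2_{m+n}\to L^2_m$ is uniformly bounded for all $m$. This gives (b).
\end{proof}

For (c), we use that $P$ has no positive eigenvalue under \eqref{H1}--\eqref{H2}. Equivalently, for $z>0$, the only solution of $-\dive G\nabla v=zb^{-2}v$ in $H^1(\R^d)$ is $v=0$. This is the theorem of Koch and Tataru \cite{KT} for asymptotically flat metrics, with the long range potential $zb^{-2}$. We argue by contradiction, as Gol\'enia and Jecko \cite{GJ} do for the limiting absorption principle. The underlying fact, that states with nearly constant energy have little mass within a bounded number of wavelengths of the origin, is also the basis of the Mourre estimate in \cite{BB}.

\begin{proof}[Proof of {\rm(c)}]
For $u\in L^2$, let $v=T^{-1}wu$, so that $Ru=wv$. By \eqref{fact} and \eqref{comm},
\begin{equation}\label{vir}
\big(i[A,R]u,u\big)=2(G_\lambda\nabla v,\nabla v)-(\dot G_\lambda\nabla v,\nabla v)+2\re(\dot wv,u-wv).
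\end{equation}
If (c) fails, there are $\lambda_n\geq\lambda_0$, $E_n\in J$ and unit vectors $u_n$ such that
\begin{equation}\label{contra}
\big(i[A,R_n]u_n,u_n\big)+n\|(R_n-E_n)u_n\|^2<1/n.
\end{equation}
Here and below, the index $n$ on $R,G,w,v$ refers to $\lambda=\lambda_n$ and $u=u_n$. The sequence $v_n$ is bounded in $H^1$. After extraction, $E_n\to E\in\,]0,1[$, $\lambda_n\to\lambda_\infty\in[\lambda_0,+\infty]$, and $v_n\rightharpoonup v_\infty$ in $H^1$. By (a) and \eqref{contra}, $w_nv_n-Eu_n\to0$ in $L^2$. Setting $z=E^{-1}-1>0$, we deduce
\begin{equation}\label{quasi}
-\dive G_n\nabla v_n=w_nu_n-w_n^2v_n=zw_n^2v_n+o(1)\quad\text{in }L^2.
\end{equation}

The coefficients $G_n,w_n$ are uniformly bounded and converge at every $x\neq0$. Their limits are $I_d$ and $1$ if $\lambda_\infty=+\infty$, and the coefficients of $P_{\lambda_\infty}$ otherwise. We can thus pass to the limit in \eqref{quasi} in the sense of distributions. Since neither $-\Delta$ nor $P$ has a positive eigenvalue, $v_\infty=0$. By Rellich's theorem, $v_n\to0$ in $L^2_{\rm loc}$. Pairing \eqref{quasi} with $\zeta v_n$, where $0\leq\zeta\in C_0^\infty(\R^d)$, gives
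\begin{equation*}
(\zeta G_n\nabla v_n,\nabla v_n)=-(G_n\nabla v_n,v_n\nabla\zeta)+z(w_n^2v_n,\zeta v_n)+o(1)\longrightarrow0.
\end{equation*}
So $v_n\to0$ in $H^1_{\rm loc}$. By \eqref{coef}, $\dot G_n$ and $\dot w_n$ are bounded and tend to $0$ at infinity, uniformly in $n$. Hence the last two terms of \eqref{vir} tend to $0$. Pairing \eqref{quasi} with $v_n$, we finally get
\begin{equation*}
\big(i[A,R_n]u_n,u_n\big)=2z\|w_nv_n\|^2+o(1)\longrightarrow2zE^2>0,
\end{equation*}
which contradicts \eqref{contra}.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{S23}

Let $(F,\varphi)$ be admissible on a compact interval of $]0,+\infty[$. By Corollary \ref{cor} and Proposition \ref{low}, for every $\mu\geq0$,
\begin{equation}\label{unit}
\big\|\<x\>^{-\mu}e^{i\tau F(P_\lambda)}\varphi(P_\lambda)\<x\>^{-\mu}\big\|\lesssim\<\tau\>^{-\mu},\qquad\lambda\geq\lambda_0,\ \tau\in\R.
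\end{equation}
We gain powers of $\lambda$ when we return to the original variables.

\begin{lemma}\label{block}
Let $N\geq\mu>d/2$. Uniformly for $\lambda\geq\lambda_0$ and $\tau\in\R$,
\begin{equation*}
\big\|\<x\>^{-\mu}e^{i\tau F(\lambda^2P)}\varphi(\lambda^2P)\<x\>^{-\mu}\big\|\lesssim\lambda^{-d}\big(\<\tau\>^{-N}+\lambda^{\frac d2-\mu}\<\tau\>^{-\mu}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\|\<x\>^\mu u\|\leq1$. Split $U_\lambda u=u_0+u_1$ with $u_0=\one_{|x|\leq1}U_\lambda u$, and put $u_0'=e^{-P_\lambda}u_0$. Since $\mu>d/2$, we have $\|u_0\|_{L^1}\leq\lambda^{-d/2}\|u\|_{L^1}\lesssim\lambda^{-d/2}$. Using Proposition \ref{nash} below for $u_0'$, we get
\begin{equation*}
\|\<x\>^Nu_0'\|\lesssim\lambda^{-d/2},\qquad\|\<x\>^\mu u_1\|\lesssim\big\||x|^\mu U_\lambda u\big\|\leq\lambda^{-\mu}.
\end{equation*}
Decompose in the same way a second function $v$ with $\|\<x\>^\mu v\|\leq1$. The operators $V_j=e^{i\tau F(P_\lambda)}\varphi(P_\lambda)e^{jP_\lambda}$, $j=0,1,2$, all satisfy \eqref{unit}, and
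\begin{equation*}
\big(e^{i\tau F(\lambda^2P)}\varphi(\lambda^2P)u,v\big)=(V_2u_0',v_0')+(V_1u_0',v_1)+(V_1u_1,v_0')+(V_0u_1,v_1).
\end{equation*}
With the exponent $N$ in \eqref{unit}, the first term is $\CO(\lambda^{-d}\<\tau\>^{-N})$. With the exponent $\mu$, the other three are $\CO(\lambda^{-d/2-\mu}\<\tau\>^{-\mu})$, because $\lambda^{-\mu}\lesssim\lambda^{-d/2}$.
\end{proof}

Let $f$ and $\chi$ be as in Theorem \ref{T2}, and let $\beta\in\{0,1/2\}$. Choose $\phi\in C_0^\infty(]0,+\infty[)$ with
\begin{equation}\label{dyad}
\sum_{\lambda\in2^\Z}\phi(\lambda^2s)=1\quad\text{for }s>0.
\end{equation}
If $Pu=0$ with $u\in H^2$, then $\nabla(bu)=0$ and so $u=0$. Thus $\sum_\lambda\phi(\lambda^2P)=1$ strongly. Fix $\lambda_0>0$ such that $\chi(s)\phi(\lambda^2s)\equiv0$ for $\lambda<\lambda_0$. For dyadic $\lambda\geq\lambda_0$ and $\tau=t\lambda^{-2\alpha}$, we have
\begin{equation*}
B_\lambda(t):=P^{-\beta}e^{itf(P)}\chi(P)\phi(\lambda^2P)=e^{ita_0}\lambda^{2\beta}e^{i\tau F_\lambda(\lambda^2P)}\varphi_\lambda(\lambda^2P),
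\end{equation*}
where
\begin{equation*}
F_\lambda(s)=a_1s^\alpha+\lambda^{-2\nu}s^{\alpha+\nu}g(s/\lambda^2),\qquad\varphi_\lambda(s)=s^{-\beta}\phi(s)\chi(s/\lambda^2).
\end{equation*}
The family $(F_\lambda,\varphi_\lambda)$ is admissible. Indeed, $F_\lambda\to a_1s^\alpha$ in $C^\infty(]0,+\infty[)$, which bounds $|F_\lambda'|$ from below on $\supp\phi$ for large $\lambda$. For the finitely many other values of $\lambda$, $F_\lambda'$ does not vanish on $\supp\varphi_\lambda$, by the assumption on $f'$.

Let $\gamma=(d-2\beta)/2\alpha>0$. Suppose that $\mu>d/2$ and $\mu\geq\gamma$, and take $N>\mu$. Lemma \ref{block} gives
\begin{equation*}
\big\|\<x\>^{-\mu}B_\lambda(t)\<x\>^{-\mu}\big\|\lesssim\lambda^{-2\alpha\gamma}\big(\<\tau\>^{-N}+\lambda^{\frac d2-\mu}\<\tau\>^{-\mu}\big).
\end{equation*}
The sum over dyadic $\lambda\geq\lambda_0$ is bounded uniformly in $t$. For $|t|\geq1$, we write $\lambda^{-2\alpha\gamma}=|t|^{-\gamma}|\tau|^\gamma$ and bound the right hand side by $|t|^{-\gamma}\big(|\tau|^\gamma\<\tau\>^{-N}+\lambda^{d/2-\mu}\big)$. Both $|\tau|$ and $\lambda$ run through geometric progressions, $0<\gamma<N$ and $\mu>d/2$. Therefore
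\begin{equation}\label{sum}
\sum_\lambda\big\|\<x\>^{-\mu}B_\lambda(t)\<x\>^{-\mu}\big\|\lesssim\<t\>^{-\gamma}.
\end{equation}

For $\beta=0$, this proves Theorem \ref{T2} $ii)$, which contains $i)$ when $\alpha<1$. When $\alpha\geq1$, we apply $ii)$ with $\mu=d/2\vartheta$ and then \eqref{int}, for $\vartheta<1$ close to $1$. This gives the decay $\<t\>^{-\vartheta d/2\alpha}$ with the weight $\<x\>^{-d/2}$, and Theorem \ref{T2} is proved.

Except for \eqref{w1}, Theorem \ref{T1} is a special case of Theorem \ref{T2}. We take $\alpha=1/2$ for \eqref{w2}, $\alpha=1$ for $ii)$ and $\alpha=2$ for $iii)$. For \eqref{w1}, we use \eqref{sum} at the times $\pm t$, with $f(s)=\sqrt s$ and $\beta=1/2$, so that $\gamma=d-1$. If $d\geq3$, then $\mu=d-1$ is allowed, and \eqref{w1} holds with $\varepsilon=0$. If $d=2$, we get the decay $\<t\>^{-1}$ for $\mu=1/\vartheta>1$. Since $\|P^{-1/2}\sin t\sqrt P\|\leq|t|$, \eqref{int} then gives the bound $\<t\>^{1-2\vartheta}$ with the weight $\<x\>^{-1}$. Taking $\vartheta$ close to $1$ completes the proof of Theorem \ref{T1}.

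\section{High frequency estimates}\label{S3}

\subsection{Semiclassical setting}\label{S31}

We now assume \eqref{H1}--\eqref{H3} and $d\geq1$, and we check the hypotheses of Corollary \ref{cor} for $Q=h^2P$ with $h$ small. For a weight $\omega=\<x\>^j\<\xi\>^k$, let $S(\omega)$ be the class of symbols all of whose derivatives are $\CO(\omega)$ uniformly in $h$. Let $\Psi(\omega)=\oph S(\omega)$, where $\oph$ is the semiclassical Weyl quantization. The symbol of $Q$ is $p+h^2V(x)$, where $\partial^\alpha V=\CO(\<x\>^{-\rho-2-|\alpha|})$.

We use the following standard facts, see \cite[Chapters 7 and 8]{DS}.
\begin{itemize}
\item If $a\in S(\omega)$ and $a'\in S(\omega')$, then $\oph(a)\oph(a')$ and $\frac ih[\oph(a),\oph(a')]$ belong to $\Psi(\omega\omega')$. Their symbols have the usual expansions, with leading terms $aa'$ and $\{a,a'\}$.
\item Operators in $\Psi(1)$ are uniformly bounded on $L^2$. If $a\in S(1)$ and $a\geq0$, then $\oph(a)\geq-Ch$ (G{\aa}rding's inequality).
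\item $R=(Q+1)^{-1}$ belongs to $\Psi(\<\xi\>^{-2})$, with leading symbol $(1+p)^{-1}$.
\item For $\psi\in C_0^\infty(\R)$ and every $n$, $\psi(Q)\in\Psi(\<\xi\>^{-n})$. Modulo $h^nS(\<\xi\>^{-n})$, its symbol is supported in $p^{-1}(\supp\psi)$.
\end{itemize}

The conjugate operator comes from the escape function of G\'erard and Martinez \cite{GM}, whose construction we recall.

\begin{lemma}\label{esc}
Let $K'\subset\,]0,+\infty[$ be a compact interval. There are $c>0$ and a real function $k\in C_0^\infty(\R^{2d})$ such that $\{p,x\cdot\xi+k\}\geq c$ on $p^{-1}(K')$.
\end{lemma}

\begin{proof}
By \eqref{H2}, for large $|x|$, we have $\{p,x\cdot\xi\}\geq p$ and $\{p,\{p,|x|^2\}\}\geq p$. The first inequality allows us to choose $0\leq q\in C_0^\infty(\{\xi\neq0\})$ with $\{p,x\cdot\xi\}+q\geq2c:=\min K'$ on $p^{-1}(K')$. The second shows that a trajectory which leaves a large ball never comes back. By \eqref{H3} and compactness, the trajectories starting in a compact subset of $\{\xi\neq0\}$ therefore stay outside $\supp q$ after a common time. Hence
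\begin{equation*}
k_0=-\int_0^{+\infty}q\circ\exp(sH_p)\,ds
\end{equation*}
is smooth. It is bounded, as one sees by taking $\supp q$ as the compact set. Moreover $\{p,k_0\}=q$, and $\xi$ is bounded on $\supp k_0$. Let $k=\zeta(\kappa x)k_0$, where $\zeta\in C_0^\infty(\R^d;\R)$ equals $1$ near $0$. Then $\{p,k\}=q+\CO(\kappa)$, and it suffices to take $\kappa>0$ small.
\end{proof}

\begin{proposition}\label{high}
Let $K\subset\,]0,+\infty[$ be a compact interval. There is $h_0\in\,]0,1]$ such that, for $(F,\varphi)$ admissible on $K$ and $\mu\geq0$,
\begin{equation*}
\big\|\<x\>^{-\mu}e^{i\tau F(h^2P)}\varphi(h^2P)\<x\>^{-\mu}\big\|\lesssim\<h\tau\>^{-\mu},\qquad0<h\leq h_0,\ \tau\in\R.
\end{equation*}
\end{proposition}

\begin{proof}
Apply Lemma \ref{esc} to an interval $K'$ containing $K$ in its interior. Put $a=x\cdot\xi+k$ and
\begin{equation*}
A_h=h^{-1}\oph(a)=A+h^{-1}\oph(k).
\end{equation*}
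This operator is self-adjoint on $D(A)$, with core $\CS$. We use Corollary \ref{cor} with $A_h$ and $r=1/h$.

By \eqref{H2}, $\ad_A^jQ\in\Psi(\<\xi\>^2)$. By induction on $j$, the symbol of $\ad_{A_h}^jQ-\ad_A^jQ$ is bounded in $\CS(\R^{2d})$. Since $[A_h,R]=-R[A_h,Q]R$, it follows that $\ad_{A_h}^jR\in\Psi(\<\xi\>^{-2})$, which gives (a). Since $hA_h\in\Psi(\<x\>\<\xi\>)$, we have $(hA_h)^nR^n\<x\>^{-n}\in\Psi(1)$, which gives (b). Finally, $i[A_h,R]+M(R-E)^2\in\Psi(1)$ has the leading symbol
\begin{equation*}
(1+p)^{-2}\{p,a\}+M\big((1+p)^{-1}-E\big)^2.
\end{equation*}
The first term is bounded, and it exceeds some $2\delta>0$ on $p^{-1}(K')$. Outside this set, $|(1+p)^{-1}-E|$ has a positive lower bound, uniformly for $E\in J$. For $M$ large, the symbol is thus at least $2\delta$ everywhere, and G{\aa}rding's inequality gives (c) for small $h$.
\end{proof}

\subsection{Proof of Theorems \ref{T3} and \ref{T4}}

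Let $f$ be as in Theorem \ref{T4}. As $h\to0$,
\begin{equation*}
F_h(s)=h^{2\alpha}f(s/h^2)=s^\alpha+h^{2\nu}s^{\alpha-\nu}g(s/h^2)
\end{equation*}
converges to $s^\alpha$ with all its derivatives on compact subsets of $]0,+\infty[$. So $(F_h,\varphi)$ is admissible for small $h$, and Proposition \ref{high} with $\tau=th^{-2\alpha}$ gives Theorem \ref{T4} $i)$.

To sum over the frequencies, we need the following estimate. For $\psi\in C_0^\infty(]0,+\infty[)$ and $s\in\R$,
\begin{equation}\label{LP}
\sum_{h\leq h_0\text{ dyadic}}h^{-2s}\big\|\<x\>^\mu\psi(h^2P)u\big\|^2\lesssim\big\|\<x\>^\mu u\big\|_{H^s}^2.
\end{equation}
To prove it, take $\zeta\in C_0^\infty(\R^d\setminus\{0\})$ equal to $1$ near an annulus which contains $\xi$ whenever $p(x,\xi)\in\supp\psi$. The operator $\<x\>^\mu\psi(h^2P)\<x\>^{-\mu}$ belongs to $\Psi(1)$, and its product with $1-\zeta(hD)$ belongs to $h^n\Psi(\<\xi\>^{-n})$ for all $n$. Thus
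\begin{equation*}
\big\|\<x\>^\mu\psi(h^2P)u\big\|\lesssim\big\|\zeta(hD)\<x\>^\mu u\big\|+h^n\big\|\<hD\>^{-n}\<x\>^\mu u\big\|.
\end{equation*}
Taking $n>2|s|$, we get \eqref{LP} from Plancherel's theorem.

Let $\beta\in\{0,1/2\}$, let $\phi$ be as in \eqref{dyad}, and take $\psi$ real and equal to $1$ on $\supp\phi$. Put $\varphi_h(s)=s^{-\beta}\phi(s)(1-\chi)(s/h^2)$ for dyadic $h$. If $\chi=1$ on a large enough neighborhood of $0$, then $\varphi_h=0$ unless $h$ is small, and $(F_h,\varphi_h)$ is admissible for these $h$. Since $\varphi_h=\psi\varphi_h\psi$, Proposition \ref{high} gives, for $u,v\in\CS$,
\begin{equation*}
\big|\big(P^{-\beta}e^{itf(P)}(1-\chi)(P)u,v\big)\big|\lesssim\sum_{h\leq h_0}h^{2\beta}\<th^{1-2\alpha}\>^{-\mu}\big\|\<x\>^\mu\psi(h^2P)u\big\|\big\|\<x\>^\mu\psi(h^2P)v\big\|.
\end{equation*}
Now $\<th^{1-2\alpha}\>^{-\mu}\leq m(t)h^{-(\mu-2\alpha\mu)}$. The Cauchy--Schwarz inequality, \eqref{LP} and duality yield
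\begin{equation}\label{hf}
\big\|\<x\>^{-\mu}P^{-\beta}e^{itf(P)}(1-\chi)(P)u\big\|_{H^{2\beta}}\lesssim m(t)\big\|\<x\>^\mu u\big\|_{H^{\mu-2\alpha\mu}}.
\end{equation}
For $\beta=0$, this is Theorem \ref{T4} $ii)$.

For Theorem \ref{T3}, write $1=\chi(P)+(1-\chi)(P)$. The second part is bounded by \eqref{hf}. We take $(\alpha,\beta,\mu)=(\frac12,\frac12,d-1)$ for \eqref{w3} and $(\frac12,0,d)$ for \eqref{w4}. For the four other estimates, we take $\beta=0$, $\mu=d/2$ and $\alpha=\frac12,1,2,2$ respectively. For the first part, write $\chi(P)=(P+1)^{-n}\widetilde\chi(P)(P+1)^{-n}$ with $\widetilde\chi\in C_0^\infty(\R)$ and $n$ large. By elliptic regularity, $\<x\>^{\pm\mu}(P+1)^{-n}\<x\>^{\mp\mu}$ maps $H^s$ to $H^{s+2n}$ for all $s$. The bounds of Theorem \ref{T1} therefore hold between any two Sobolev spaces, and Theorem \ref{T3} follows.

\section{A Nash type estimate}\label{S4}

It remains to prove the bound on the heat flow used in Lemma \ref{block}. We insert a weight in the argument of Nash \cite{Na}, which rests on his inequality
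\begin{equation}\label{nashineq}
\|v\|^{2+4/d}\lesssim\|\nabla v\|^2\,\|v\|_{L^1}^{4/d},\qquad v\in\CS.
\end{equation}
We keep the notation of Section \ref{S22}.

\begin{proposition}\label{nash}
Let $N\geq0$. Uniformly for $\lambda>0$ and for $u\in L^2(\R^d)$ with compact support,
\begin{equation*}
\big\|\<x\>^Ne^{-P_\lambda}u\big\|\lesssim\big\|\<x\>^Nu\big\|_{L^1}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\omega=\<x\>^N$. By linearity and mollification, we may assume that $0\leq u\in C_0^\infty(\R^d)$ and $\|\omega u\|_{L^1}=1$. The function $v(s)=w^{-1}e^{-sP_\lambda}u$ solves
\begin{equation*}
w^2\partial_sv=\dive G_\lambda\nabla v.
\end{equation*}
For fixed $\lambda$, this equation is uniformly parabolic, and its coefficients are bounded with all their derivatives. Hence $v$ is smooth in $s\geq0$ with values in $\CS$, and $v\geq0$ by the maximum principle.

By \eqref{H2}, $|x||\nabla G_\lambda|\lesssim1$ uniformly in $\lambda$. Since $|\nabla\omega|\lesssim|x|\<x\>^{N-2}$, this gives $|\dive G_\lambda\nabla\omega|\lesssim\omega$. Therefore
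\begin{equation*}
\frac d{ds}\int\omega vw^2\,dx=\int v\dive G_\lambda\nabla\omega\,dx\lesssim\int\omega vw^2\,dx,
\end{equation*}
and $\|\omega v(s)\|_{L^1}\lesssim1$ for $0\leq s\leq1$. On this interval, by \eqref{nashineq}, the function $y=\|w\omega v\|^2>0$ satisfies
\begin{equation*}
y'=-2\big(G_\lambda\nabla(\omega v),\nabla(\omega v)\big)+2(vG_\lambda\nabla\omega,v\nabla\omega)\leq-cy^{1+2/d}+Cy,
\end{equation*}
with uniform constants $c,C>0$. In other words, $(y^{-2/d})'\geq\frac2d(c-Cy^{-2/d})$. Integrating from $0$ to $1$ gives $y(1)^{-2/d}\geq\frac cC(1-e^{-2C/d})$. Since $y(1)=\|\omega e^{-P_\lambda}u\|^2$, the proposition is proved.
\end{proof}

\end{document}
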